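\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fn{\mathfrak n}
\def\fv{\mathfrak v}
\def\fz{\mathfrak z}
\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\bh{\mathbb H}
\def\bn{\mathbb N}
\def\bF{\mathbb F}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cU{\mathcal U}
\def\eps{\varepsilon}

\begin{document}

\title[Boundedness of invariant differential operators]{A short proof of the boundedness of invariant differential operators between complementary series of H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ollers, {\O}rsted and Zhang constructed differential restriction operators from an H-type group $N$ to an H-type subgroup $N_1$ and showed that they are bounded between complementary series representations. We give a short proof of their theorem for its full range of parameters, treating differentiation and restriction separately. Differentiation is bounded by a comparison of eigenvalues. Restriction is a contraction because the dual norms on $N$ and $N_1$ are given by the same integral kernel. We also recover the resulting discrete components for rank one semisimple groups.

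\medskip\noindent\emph{2020 MSC:} Primary 22E46; Secondary 22E25, 43A80.

\medskip\noindent\emph{Key words and phrases:} H-type groups, complementary series, trace theorems, invariant differential operators.
\end{abstract}

\maketitle

\section{Introduction}

When an irreducible unitary representation of a Lie group $G$ is restricted to a subgroup $G_1$, each non-zero bounded intertwining operator to an irreducible unitary representation of $G_1$ splits off a discrete component. For complementary series of rank one groups there are natural candidates, namely differential operators followed by restriction to a submanifold. The analytic problem is to show that they are bounded.

M\"ollers, {\O}rsted and Zhang~\cite{MOZ} constructed such operators for H-type groups, and their main result \cite[Theorem 4.1]{MOZ} solves this problem. The purpose of this note is a simpler proof of that result. We first describe the statement and the method.

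\subsection{Complementary series of H-type groups}
Let $N$ be an H-type group of homogeneous dimension $2\rho$ and let $A=\br_+$ act on it by dilations. The complementary series of $S=NA$ is realized on Sobolev type spaces $X_\nu$ of order $\rho-\nu$ on $N$. An H-type subgroup $N_1$ of homogeneous dimension $2\rho_1$ gives a group $S_1=N_1A$ and spaces $X_\nu^\flat$. For $\nu<\rho$ the norm dual to that of $X_\nu$ is given by a convergent integral with kernel
$$ (|X|^4+|Z|^2)^{-\nu/2}. $$
This expression does not involve the dimension of the group.

\subsection{Boundedness of the differential operators}
The operators of \cite{MOZ} have the form $\cD_{\nu,k}=R\circ D$, where $D$ is left-invariant on $N$ and homogeneous of degree $2k$, and $R$ is the restriction to $N_1$. We prove their boundedness (Theorem~\ref{thm:main}) by passing through a second complementary series of the \emph{larger} group:
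\begin{equation}\label{eq:factor}
 X_\nu\xrightarrow{\ D\ }X_{\nu+2k}\xrightarrow{\ R\ }X_{\nu+2k}^\flat .
\end{equation}
The first arrow is bounded because $D$ and the two norms are simultaneously diagonal. The second is a contraction because the kernel above is the same for $N$ and $N_1$. The upper bound $\nu+2k<\rho_1$ in the theorem is exactly the condition that the kernel with parameter $\nu+2k$ be locally integrable on $N_1$.

\subsection{Application to branching rules}
If $S$ and $S_1$ are the Iwasawa subgroups of classical rank one groups $G$ and $G_1$, then the adjoint of $\cD_{\nu,k}$ embeds $X_{\nu+2k}^\flat$ into $X_\nu|_{G_1}$ \cite[Theorem 5.2]{MOZ}. We derive this in Section~\ref{sec:rankone}, which is not needed for the main theorem.

\subsection{Relation to previous results}
The proof in \cite{MOZ} expresses the Weyl transform of a restriction as an operator-valued partial trace, and then estimates Hilbert--Schmidt norms and a series over the degrees in a Fock space. For abelian $N$, where the operators go back to Juhl~\cite{Juh}, it refers to Kobayashi--Speh~\cite{KS} and M\"ollers--Oshima~\cite{MO}. The proof below needs no partial trace, no series estimate and no formula for the Weyl transform of a restriction, and it includes the abelian case. Besides the Plancherel theorem, its only input is Cowling's formula for the invariant norms (Theorem~\ref{thm:cowling}), on which \cite{MOZ} also relies.

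The idea used for the second arrow in \eqref{eq:factor} is old. Restriction of positive definite kernels goes back to Aronszajn~\cite{Aro}. Neretin and Neretin--Olshanski~\cite{NO} used distributions supported on a subsphere to split off complementary series of orthogonal groups; see \cite[Section 8]{Ner}, and also Speh--Venkataramana~\cite{SV}. The closest earlier argument is that of Yang--Yu~\cite[Section 3]{YY}. Following Bez--Machihara--Sugimoto~\cite{BMS}, they obtain the case $k=0$ for Heisenberg groups by duality and restriction of the kernel. What we add is that this idea works on every H-type group and that, through \eqref{eq:factor}, it settles all $k$ at once.

For rank one groups the case $k=0$ was treated by Zhang~\cite{Zha} using $K$-types, and further discrete components were found by Speh--Zhang~\cite{SZ}. The symmetry breaking operators between the spherical principal series were later classified, for strongly spherical pairs, by Frahm--Weiske~\cite{FW}.

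\section{Harmonic analysis on H-type groups}

We fix notation, following \cite{MOZ}, and describe the invariant norms and their duals.

\subsection{H-type groups and subgroups}
Let $\fn=\fv\oplus\fz$ be an orthogonal decomposition of a real Lie algebra with inner product, where $\fz=[\fv,\fv]$ is central. Define $J_Z$ by $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ for $X,Y\in\fv$. We assume the H-type condition $J_Z^2=-16|Z|^2$, and we allow $\fz=0$. The group $N$ is $\fn$ with Lebesgue measure and the product
$$ (X,Z)(Y,W)=(X+Y,Z+W+\tfrac12[X,Y]). $$
Fix an orthogonal splitting $\fv=\fv_1\oplus\fv_2$ with $[\fv_1,\fv_2]=0$ and $[\fv_1,\fv_1]=\fz$, and let $N_1=\exp(\fv_1\oplus\fz)$. Every $n\in N$ is uniquely a product $n_1\exp X$ with $n_1\in N_1$ and $X\in\fv_2$. The two factors commute, and $dn=dn_1\,dX$. Put
$$ p=\dim\fv,\quad p_i=\dim\fv_i,\quad q=\dim\fz,\quad \rho=\tfrac p2+q,\quad \rho_1=\tfrac{p_1}2+q. $$
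The group $A=\br_+$ acts by $(X,Z)\mapsto(tX,t^2Z)$, and $S=NA$ acts on $C_c^\infty(N)$ by
$$ \pi_\nu(n)f(n')=f(n^{-1}n'),\qquad \pi_\nu(t)f(X,Z)=t^{-\nu}f(t^{-1}X,t^{-2}Z). $$
Objects attached to $N_1$ and $S_1=N_1A$ carry a superscript $\flat$.

\subsection{Plancherel formula}
Let $\Delta_1$, $\Delta_2$ and $\Box$ be the sums of squares of the left-invariant vector fields of orthonormal bases of $\fv_1$, $\fv_2$ and $\fz$. Put $\Delta=\Delta_1+\Delta_2$ and $L=-\Delta$. These operators commute, and the Plancherel theorem (see \cite[Section 3]{CH}) diagonalizes them on $L^2(N)$:
\begin{equation}\label{eq:spec}
\begin{aligned}
 -\Delta_i&=2|\mu|(4m_i+p_i), & -\Box&=|\mu|^2 &&\text{for }q>0,\\
 -\Delta_i&=|\xi_i|^2, & \Box&=0 &&\text{for }q=0.
\end{aligned}
\end{equation}
Here $\mu\in\fz\setminus\{0\}$ is the central character, $m_i\in\bn_0$ is the degree in the Fock space of $\fv_i$, and $\xi=\xi_1+\xi_2$ is the Euclidean Fourier variable. We identify a function of these parameters with the corresponding multiplier operator on $L^2(N)$.

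\subsection{Complementary series and dual norms}
Let $K_s(X,Z)=(|X|^4+|Z|^2)^s$. We call $\nu$ \emph{admissible for $N$} if
$$ \max(0,q-1)<\nu<\rho. $$
Then $K_{-\nu/2}$ is locally integrable, being homogeneous of degree $-2\nu>-2\rho$. With $(K*u)(n')=\int_NK(n^{-1}n')u(n)\,dn$ and the $L^2$ product $\langle\cdot,\cdot\rangle$ we define, for $u\in C_c^\infty(N)$,
\begin{equation}\label{eq:energy}
 E_\nu(u)=\langle K_{-\nu/2}*u,u\rangle=\int_N\int_NK_{-\nu/2}(y)\,u(n)\overline{u(ny)}\,dn\,dy .
\end{equation}
Writing $t=\rho-\nu$ and $m=m_1+m_2$, we also put
\begin{equation}\label{eq:lambda}
 \lambda_\nu=|\mu|^t\,\frac{\Gamma\big(m+\frac{p+2+2t}4\big)}{\Gamma\big(m+\frac{p+2-2t}4\big)}\quad\text{for }q>0,
 \qquad \lambda_\nu=|\xi|^{2t}\quad\text{for }q=0 .
\end{equation}
For $q>0$ the following is Cowling's formula for the Fourier transform of $K_s$, taken at $s=\frac\nu2-\rho$ and $s=-\frac\nu2$. For $q=0$ it is the classical formula for Riesz kernels.

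\begin{theorem}[\cite{Cow}; see also {\cite[Section 3]{CH}} and \cite{DZ}]\label{thm:cowling}
For admissible $\nu$ there are constants $a_\nu,b_\nu>0$ such that for $f,u\in C_c^\infty(N)$
$$ \frac{K_{\nu/2-\rho}}{\Gamma(\nu-\rho)}*f=a_\nu\lambda_\nu f,\qquad E_\nu(u)=b_\nu\|\lambda_\nu^{-1/2}u\|_{L^2}^2 , $$
where the distribution in the first formula is defined by analytic continuation in $\nu$.
\end{theorem}

Let $\Lambda_\nu=b_\nu^{-1}\lambda_\nu$, a positive injective self-adjoint operator. The complementary series $X_\nu$ is the completion of $C_c^\infty(N)$ for the $\pi_\nu$-invariant norm
$$ \|f\|_\nu=\|\Lambda_\nu^{1/2}f\|_{L^2},\qquad\text{while}\qquad E_\nu(u)=\|\Lambda_\nu^{-1/2}u\|_{L^2}^2 . $$
Up to a constant, $\|f\|_\nu^2$ is the form $\langle K_{\nu/2-\rho}*f,f\rangle$ used in \cite{DZ,MOZ}. The gamma factor removes the poles of that form and fixes its sign.

\begin{lemma}\label{lem:dual}
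For admissible $\nu$ and $f\in C_c^\infty(N)$,
$$ \|f\|_\nu=\sup\{|\langle f,u\rangle|:u\in C_c^\infty(N),\ E_\nu(u)\le1\}. $$
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\langle f,u\rangle|\le\|f\|_\nu E_\nu(u)^{1/2}$. For the converse, note that $K_{-\nu/2}$ is the sum of a bounded and an integrable function, so that
\begin{equation}\label{eq:crude}
 E_\nu(u)\le C\big(\|u\|_{L^1}^2+\|u\|_{L^2}^2\big).
\end{equation}
The function $\Lambda_\nu f$ is smooth and $O(K_{\nu/2-\rho})$ at infinity, hence lies in $L^1\cap L^2$. Choose $u_j\in C_c^\infty(N)$ tending to it in both norms. By \eqref{eq:crude} the sequence $\Lambda_\nu^{-1/2}u_j$ converges in $L^2$, and its limit is $\Lambda_\nu^{1/2}f$ because $\Lambda_\nu^{-1/2}$ is closed. Thus $\langle f,u_j\rangle$ and $E_\nu(u_j)$ both tend to $\|f\|_\nu^2$.
\end{proof}

\section{Invariant differential operators}

We recall the definition of $\cD_{\nu,k}$ and check its $S_1$-equivariance. Let $R:C^\infty(N)\to C^\infty(N_1)$ denote restriction, and put
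$$ \cA_k=\operatorname{span}\{\Delta_1^i\Delta_2^j\Box^\ell:i+j+2\ell=k\}. $$

\subsection{Definition of the operators}
Write $a=4s+2\rho-2$ and
$$ \gamma_j=2j(2j+p_2-2),\qquad B_s=\frac{\Delta^2+4a^2\Box}{8sa(a-2)(2s+q-1)} . $$
The operators of \cite[Section 3.2]{MOZ} are $\cD_{\nu,k}=R\circ D_{-\nu/2,k}$, where $D_{s,0}=1$ and
\begin{multline}\label{eq:rec}
 8a(s-j)(2s+q-2j-1)D_{s,j+1}\\
 =\big(a\Delta_2-(4j+p_2)\Delta\big)D_{s,j}-\gamma_j(a-p_2-4j)B_sD_{s-1,j-1}.
\end{multline}
The last term is absent for $j=0$. Suppose that $k\ge1$, that $\nu$ and $\nu+2k$ are admissible, and that $s=-\nu/2$. Then $s<0$, $2s+q-1<0$ and $a>2$, so no denominator vanishes. Admissibility persists when $(\nu,k)$ is replaced by $(\nu,k-1)$ or $(\nu+2,k-1)$. By induction $D_{s,k}$ is defined and belongs to $\cA_k$. Nothing else about it is used before Section~\ref{sec:rankone}.

\subsection{Intertwining property}

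\begin{lemma}\label{lem:intertw}
If $D\in\cA_k$, then $R\circ D$ intertwines $\pi_\nu|_{S_1}$ with $\pi_{\nu+2k}^\flat$.
\end{lemma}

\begin{proof}
Since $D$ is left-invariant and homogeneous of degree $2k$, it intertwines $\pi_\nu$ with $\pi_{\nu+2k}$. Restriction commutes with dilations and with left translations by $N_1$.
\end{proof}

\section{Boundedness}

We now prove the theorem of M\"ollers, {\O}rsted and Zhang.

\begin{theorem}\label{thm:main}
Let $\nu>0$ and $k\in\bn_0$ satisfy
$$ \rho-\tfrac p2-1<\nu<\rho,\qquad \rho_1-\tfrac{p_1}2-1<\nu+2k<\rho_1 . $$
Then $R\circ D$ extends to a bounded $S_1$-intertwining operator $X_\nu\to X_{\nu+2k}^\flat$ for every $D\in\cA_k$. In particular this holds for $\cD_{\nu,k}$.
\end{theorem}

The two lemmas below treat the two arrows in \eqref{eq:factor}.

\subsection{Differentiation}

\begin{lemma}\label{lem:diff}
Let $\nu$ and $\nu+2k$ be admissible for $N$ and let $D\in\cA_k$. Then there is $C>0$ with $\|Df\|_{\nu+2k}\le C\|f\|_\nu$ for all $f\in C_c^\infty(N)$.
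\end{lemma}

\begin{proof}
We compare multipliers. By \eqref{eq:spec} we have $0\le-\Delta_i\le L$ and $0\le-\Box\le L^2$, so $|D|\le C_1L^k$. For admissible $\nu$ the arguments of both gamma functions in \eqref{eq:lambda} are positive, and they differ by $t$. By Stirling's formula, $\Lambda_\nu$ therefore lies between two positive multiples of $L^{\rho-\nu}$; for $q=0$ this is obvious. The same applies to $\nu+2k$. Hence
\[ |D|^2\Lambda_{\nu+2k}\le C_2L^{2k}L^{\rho-\nu-2k}\le C_3\Lambda_\nu. \qedhere \]
\end{proof}

\subsection{Restriction}

\begin{lemma}\label{lem:restr}
Let $\beta$ be admissible for $N_1$, hence also for $N$. Then $\|Rf\|_\beta^\flat\le\|f\|_\beta$ for all $f\in C_c^\infty(N)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(N_1)$. Fix a real $\phi\in C_c^\infty(\fv_2)$ with integral one and put
$$ u_\eps(n_1\exp X)=\eps^{-p_2}\psi(n_1)\phi(X/\eps),\qquad 0<\eps\le1 . $$
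Then $\langle f,u_\eps\rangle\to\langle Rf,\psi\rangle$ as $\eps\to0$. In \eqref{eq:energy} substitute $n=n_1\exp\eps X$ and $y=y_1\exp\eps Y$ with $X,Y\in\fv_2$. Since $ny=n_1y_1\exp(\frac{\eps^2}2[X,Y])\exp\eps(X+Y)$, we find
\begin{multline*}
 E_\beta(u_\eps)=\int K_{-\beta/2}(y_1\exp\eps Y)\,\psi(n_1)\,\overline{\psi\big(n_1y_1\exp\tfrac{\eps^2}2[X,Y]\big)}\\
 \times\phi(X)\phi(X+Y)\,dn_1\,dy_1\,dX\,dY .
\end{multline*}
The integrand vanishes outside a compact set independent of $\eps$. Moreover
$$ K_{-\beta/2}(y_1\exp\eps Y)\le K_{-\beta/2}(y_1)=K_{-\beta/2}^\flat(y_1), $$
and this function is locally integrable on $N_1$ because $\beta<\rho_1$. By dominated convergence $E_\beta(u_\eps)\to E_\beta^\flat(\psi)$. Letting $\eps\to0$ in $|\langle f,u_\eps\rangle|\le\|f\|_\beta E_\beta(u_\eps)^{1/2}$ gives
\begin{equation}\label{eq:trace}
 |\langle Rf,\psi\rangle|\le\|f\|_\beta\,E_\beta^\flat(\psi)^{1/2}.
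\end{equation}
Now take the supremum over $\psi$ and apply Lemma~\ref{lem:dual} to $N_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Both lower bounds in the hypothesis equal $q-1$, and $\rho_1\le\rho$. So $\nu$ is admissible for $N$, and $\nu+2k$ is admissible for both $N_1$ and $N$. Lemmas~\ref{lem:restr} and~\ref{lem:diff} give
$$ \|RDf\|_{\nu+2k}^\flat\le\|Df\|_{\nu+2k}\le C\|f\|_\nu,\qquad f\in C_c^\infty(N). $$
The continuous extension is $S_1$-intertwining by Lemma~\ref{lem:intertw}. \qed

\begin{remark}\label{rem:smooth}
For the next section we note that the extension is still given by $RDf$ when $f\in X_\nu$ is smooth. By Lemma~\ref{lem:dual} and \eqref{eq:crude}, the space $X_\nu$ embeds continuously into $L^2_{\mathrm{loc}}(N)$, and Lemma~\ref{lem:dual} holds for all its elements. So the extension of $D$ is the distributional derivative, and the proof of \eqref{eq:trace} applies to every continuous element of $X_\beta$. Apply \eqref{eq:trace} with $\beta=\nu+2k$ to $D(f-f_j)$, where $f_j\in C_c^\infty(N)$ tends to $f$ in $X_\nu$. This gives $RDf_j\to RDf$ as distributions on $N_1$, as required.
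\end{remark}

\section{Application to rank one semisimple Lie groups}\label{sec:rankone}

The coefficients in \eqref{eq:rec} matter only for equivariance under a semisimple group. The mechanism, a factorization through Knapp--Stein operators, is that of \cite{MOZ}. We shorten the computation by using radial variables, and we avoid analytic continuation by working away from $N_1$. Throughout, $\nu$ and $k$ are as in Theorem~\ref{thm:main} and $s=-\nu/2$.

\subsection{An identity for the norm function}
Write $X=X_1+X_2$ with $X_i\in\fv_i$.

\begin{proposition}[{\cite[Proposition 3.5]{MOZ}}]\label{prop:kernel}
Away from the identity of $N$ we have $D_{s,k}K_s=|X_2|^{2k}K_{s-k}$.
\end{proposition}

\begin{proof}
The vector field of $V\in\fv$ is $\partial_V+\frac12\partial_{[X,V]}$. Since $J_Z$ preserves $\fv_i$, the H-type condition gives
$$ \Delta_i=\Delta_{\fv_i}+\sum_l\partial_{J_{Z_l}X_i}\partial_{Z_l}+4|X_i|^2\Box, $$
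where $\Delta_{\fv_i}$ is the Euclidean Laplacian and $(Z_l)$ is an orthonormal basis of $\fz$. As $J_ZX_i\perp X_i$, the middle term annihilates functions of $x_1=|X_1|^2$, $x_2=|X_2|^2$ and $Z$. On such functions
$$ \Delta_i=4x_i(\partial_{x_i}^2+\Box)+2p_i\partial_{x_i}. $$
Put $r=x_1+x_2$ and $P=\partial_r^2+\Box$. Then $K_s=(r^2+|Z|^2)^s$, so $\partial_rK_s=2srK_{s-1}$ and $PK_s=2s(2s+q-1)K_{s-1}$. For $F_j=x_2^jK_{s-j}$ the Leibniz rule yields
\begin{align*}
 \Delta F_j&=4a(s-j)\,rx_2^jK_{s-j-1}+\gamma_jx_2^{j-1}K_{s-j},\\
 \Delta_2F_j&=4(4j+p_2)(s-j)\,rx_2^jK_{s-j-1}+\gamma_jx_2^{j-1}K_{s-j}\\
 &\qquad+8(s-j)(2s+q-2j-1)F_{j+1}.
\end{align*}
Eliminating the terms with the factor $r$, we obtain
\begin{multline}\label{eq:recF}
 8a(s-j)(2s+q-2j-1)F_{j+1}\\
 =\big(a\Delta_2-(4j+p_2)\Delta\big)F_j-\gamma_j(a-p_2-4j)\,x_2^{j-1}K_{s-j}.
\end{multline}
The formula for $\Delta F_0$ reads $\Delta K_s=2a\partial_rK_s$. On functions of $(r,Z)$ we have $\Delta=4rP+2p\partial_r$, hence $\Delta\partial_r=\partial_r\Delta-4P$. Therefore $\Delta^2K_s=4a^2\partial_r^2K_s-8aPK_s$, and
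$$ (\Delta^2+4a^2\Box)K_s=4a(a-2)PK_s,\qquad\text{that is,}\qquad B_sK_s=K_{s-1}. $$
We now use induction on the second index. It gives $F_j=D_{s,j}K_s$ and, for $j\geq1$,
$$ x_2^{j-1}K_{s-j}=D_{s-1,j-1}K_{s-1}=B_sD_{s-1,j-1}K_s. $$
Comparing \eqref{eq:recF} with \eqref{eq:rec} shows that $F_{j+1}=D_{s,j+1}K_s$.
\end{proof}

\subsection{Spherical principal series}
Let $G$ be $SO_0(1,d+1)$, $SU(1,d+1)$ or $Sp(1,d+1)$, acting on $\bF^{d+2}$ for $\bF=\br$, $\bc$ or $\bh$. For $1\le d_1<d$ let $G_1$ be the group of the same type acting on the first $d_1+2$ coordinates. Then $\fv=\bF^d$, $\fv_1=\bF^{d_1}$ and $\fz=\operatorname{Im}\bF$.

Let $\Xi$ be the cone of non-zero isotropic vectors and $\Xi_1=\Xi\cap\bF^{d_1+2}$. The spherical principal series $\tau_\nu$ acts by translation on
$$ I(\nu)=\{f\in C^\infty(\Xi):f(wz)=|z|^{-\nu}f(w)\text{ for }z\in\bF^\times\}. $$
The embedding
$$ N\to\Xi,\qquad (X,Z)\mapsto(1+|X|^2+Z,\ 1-|X|^2-Z,\ 2X^*)^t, $$
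meets every isotropic line except one, and that line lies in $\bF^{d_1+2}$. In this way $I(\nu)$ becomes a space of functions on $N$ containing $C_c^\infty(N)$, and $\tau_\nu|_S=\pi_\nu$. We use the following standard facts for admissible $\nu$ (see \cite{KnSt,Kos,Cow}), for both $G$ and $G_1$.
\begin{enumerate}
\item[(a)] $I(\nu)\subseteq X_\nu$, and $\tau_\nu$ extends to an irreducible unitary representation on $X_\nu$.
\item[(b)] The Knapp--Stein operator $T_\nu u=K_{-\nu/2}*u$ intertwines $I(2\rho-\nu)$ with $I(\nu)$. It inverts $\Lambda_\nu$, so $(f,T_\nu u)_\nu=\langle f,u\rangle$ for $f\in X_\nu$ and $u\in C_c^\infty(N)$.
\end{enumerate}

\subsection{Discrete components}

\begin{theorem}\label{thm:branching}
Under the hypotheses of Theorem~\ref{thm:main}, a positive multiple of $\cD_{\nu,k}^*$ is a $G_1$-equivariant isometry $X_{\nu+2k}^\flat\to X_\nu$. In particular $X_{\nu+2k}^\flat$ is a direct summand of $X_\nu|_{G_1}$.
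\end{theorem}

\begin{proof}
The space $\cU=C_c^\infty(N\setminus N_1)$ consists of the elements of $I(2\rho-\nu)$ whose support misses $\Xi_1$, so it is $G_1$-stable. If $f\in X_\nu$ is orthogonal to $T_\nu\cU$, then by (b) it vanishes almost everywhere outside the null set $N_1$. Hence $T_\nu\cU$ is dense in $X_\nu$.

The function $Q(w)=\frac14(|w_{d_1+3}|^2+\dots+|w_{d+2}|^2)$ on $\Xi$ is $G_1$-invariant and equals $|X_2|^2$ on $N$. Let $u\in\cU$. Near $N_1$ we may differentiate $T_\nu u$ under the integral sign. Remark~\ref{rem:smooth} and Proposition~\ref{prop:kernel} then give, for $n_1\in N_1$,
$$ \cD_{\nu,k}T_\nu u(n_1)=\int_NK_{s-k}(n^{-1}n_1)\,Q(n)^ku(n)\,dn=RT_{\nu+2k}(Q^ku)(n_1). $$
The right hand side is the composition of the $G_1$-intertwining maps
$$ I(2\rho-\nu)\xrightarrow{\ Q^k\ }I(2\rho-\nu-2k)\xrightarrow{\ T_{\nu+2k}\ }I(\nu+2k)\xrightarrow{\ R\ }I^\flat(\nu+2k), $$
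and it is positive if $0\ne u\ge0$. So $\cD_{\nu,k}$ is non-zero and $G_1$-intertwining on $T_\nu\cU$, and by Theorem~\ref{thm:main} on all of $X_\nu$. By Schur's lemma, $\cD_{\nu,k}\cD_{\nu,k}^*$ is a positive scalar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aro} N. Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BMS} N. Bez, S. Machihara, and M. Sugimoto, \emph{Extremisers for the trace theorem on the sphere}, Math. Res. Lett. \textbf{23} (2016), 633--647.

\bibitem{Cow} M. Cowling, \emph{Unitary and uniformly bounded representations of some simple Lie groups}, Harmonic analysis and group representations, Liguori, Naples, 1982, pp. 49--128.

\bibitem{CH} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

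\bibitem{DZ} A. H. Dooley and G. Zhang, \emph{Spherical functions on harmonic extensions of H-type groups}, J. Geom. Anal. \textbf{9} (1999), 247--255.

\bibitem{FW} J. Frahm and C. Weiske, \emph{Symmetry breaking operators for real reductive groups of rank one}, J. Funct. Anal. \textbf{279} (2020); arXiv:1812.00697.

\bibitem{Juh} A. Juhl, \emph{Families of conformally covariant differential operators, Q-curvature and holography}, Progress in Mathematics, vol. 275, Birkh\"auser, Basel, 2009.

\bibitem{KnSt} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. (2) \textbf{93} (1971), 489--578.

\bibitem{KS} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups}, Mem. Amer. Math. Soc. \textbf{238} (2015), no. 1126.

\bibitem{Kos} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

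\bibitem{MOZ} J. M\"ollers, B. {\O}rsted, and G. Zhang, \emph{Invariant differential operators on H-type groups and discrete components in restrictions of complementary series of rank one semisimple groups}, J. Geom. Anal. \textbf{26} (2016), 118--142. Numbering refers to arXiv:1402.1717.

\bibitem{MO} J. M\"ollers and Y. Oshima, \emph{Restriction of most degenerate representations of $O(1,N)$ with respect to symmetric pairs}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 279--338.

\bibitem{Ner} Yu. A. Neretin, \emph{After Plancherel formula}, arXiv:1801.08780.

\bibitem{NO} Yu. A. Neretin and G. I. Olshanski, \emph{Boundary values of holomorphic functions, singular unitary representations of $O(p,q)$, and their limits as $q\to\infty$}, Zap. Nauchn. Sem. POMI \textbf{223} (1995), 9--91.

\bibitem{SV} B. Speh and T. N. Venkataramana, \emph{Discrete components of some complementary series}, Forum Math. \textbf{23} (2011), 1159--1187.

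\bibitem{SZ} B. Speh and G. Zhang, \emph{Restriction to symmetric subgroups of unitary representations of rank one semisimple Lie groups}, Math. Z. \textbf{283} (2016), 629--647.

\bibitem{YY} Q. Yang and L. Yu, \emph{Sharp trace inequalities for conformally invariant fractional powers of the sublaplacian on the Heisenberg group and the CR sphere}, preprint (2026), arXiv:2604.16771.

\bibitem{Zha} G. Zhang, \emph{Discrete components in restriction of unitary representations of rank one semisimple Lie groups}, J. Funct. Anal. \textbf{269} (2015), 3689--3713.

\end{thebibliography}

\end{document}
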